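\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}

\title{Recontamination Does Not Help to Sweep a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sweepwidth of a planar region is the least total length of moving barrier curves needed to clear it of a contaminant that spreads arbitrarily fast. It is a geometric counterpart of the search number of a graph. For graphs, a theorem of LaPaugh says that some optimal search never lets a cleared part become contaminated again. Karaivanov, Markov, Snoeyink and Vassilev, who introduced sweepwidth and proved it NP-hard for polygons, left open whether the same is true in the plane. In this paper, we prove that it is true for all polygons, with or without holes. Every polygon has an exactly optimal sweep without recontamination, and this sweep can be made of polynomially many line segments whose endpoints move at constant velocity. In particular, the decision problem for sweepwidth lies in $\exists\mathbb{R}$, and hence in PSPACE.
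\end{abstract}

\section{Introduction}

Sweeping is a model for clearing a space of an invisible and arbitrarily fast intruder or, equivalently, of a contaminant. For graphs it goes back to Parsons \cite{Parsons}. A basic question about any such model is whether it can pay to give up ground that has already been cleared. LaPaugh \cite{LaPaugh} showed that for graphs it cannot, which places graph searching in NP, and Bienstock and Seymour \cite{BS} gave a short proof based on submodularity. The answer does depend on the model. For instance, pursuers who clear a polygon by sight may be forced to allow recontamination \cite{Guibas}.

Karaivanov, Markov, Snoeyink and Vassilev \cite{KMSV} introduced a planar model in which the searchers are barrier curves that may move, split and merge. The cost of a sweep is the largest total length in use at any time, and the infimum of the costs is the \emph{sweepwidth}. They proved that computing it is NP-hard already for simple orthogonal polygons, and left open whether an optimal sweep can always avoid recontamination. A related model with a single curve was studied in \cite{AAR}.

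Monotonicity has also been studied in neighboring settings. For homotopies of one curve it was established in \cite{CCMOR}, and it was used in \cite{CMO} to show that homotopy height on a combinatorial surface lies in NP. The work closest to ours comes from min-max theory. Chambers and Liokumovich \cite{CL} showed that a sweepout of a Riemannian manifold can be made nested with arbitrarily small loss. Chodosh, Liokumovich and Spolaor \cite{CLS} passed to the limit and obtained an optimal nested family of sets of finite perimeter. Such a limit is continuous only in measure. It does not come with finitely many continuously moving curves, or with any finite description.

In this paper, we settle the question for polygons with any number of holes. We show in Theorem~\ref{Thm:Main} that the sweepwidth of a polygon with $n$ vertices is attained by a sweep that has no recontamination and consists of $n^{O(1)}$ linearly moving segments. The bound does not depend on the coordinates of the vertices. Section~\ref{sec:pushes} develops an uncrossing procedure that controls complexity, building on the gluing argument of \cite{CL}. In Section~\ref{sec:main}, we replace a nearly optimal sweep by a continuous path in a fixed compact family of simple shapes, where the loss can be removed. Section~\ref{sec:consequences} gives the consequences for computation and for the min-max width.

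\section{Definitions}

Throughout, $P\subset\mathbb{R}^2$ is a compact connected set bounded by finitely many disjoint simple closed polygonal curves, with $n$ vertices in total. We call its edges \emph{walls}. We write $|X|$ for area, and $\poly(\cdot)$ for a polynomial that does not depend on $P$.

\subsection{Sweeps}

\begin{definition}[Sweepwidth, after \cite{KMSV}]
Let $(B_t)_{0\le t\le 1}$ be subsets of $P$, called \emph{barriers}. Assume that each is a finite union of rectifiable curves, and that $\{(x,t)\mid x\in B_t\}$ is compact. A point $x$ is \emph{contaminated} at time $t$ if there is a continuous path $\gamma:[0,t]\to P$ with $\gamma(t)=x$ and $\gamma(s)\notin B_s$ for all $s$. The other points form the \emph{clean set} $C_t$.

The family is a \emph{sweep} if $C_1=P$. It is \emph{progressive} if $C_s\subseteq C_t$ whenever $s\le t$. Its \emph{cost} is the supremum of the lengths of the sets $B_t$, and the \emph{sweepwidth} $\sw(P)$ is the infimum of the costs of all sweeps.
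\end{definition}

A sweep is \emph{linear} if $[0,1]$ is divided into finitely many intervals, called \emph{moves}, during each of which the barrier is a finite union of segments whose endpoints have constant velocity. We require consecutive moves to agree at their common time up to finitely many points, and we take their union at that time. Thus segments may be cut and joined, but they appear and disappear only as points. The \emph{size} of a linear sweep is the number of segments, summed over all moves.

We have made the first definition permissive and the second restrictive. Our theorem therefore holds for every model of moving curves that lies between them.

\subsection{Regions and Walks}

A \emph{region} is a finite, possibly empty, union of closed nondegenerate triangles in $P$. Its \emph{size} is the least number of triangles needed. Set operations on regions are always followed by taking the closure of the interior. Regions then form a Boolean algebra, with complement $X^c=P\setminus X$ and symmetric difference $\oplus$.

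The \emph{frontier} $\beta X$ is the closure of $\partial X\cap\Int P$, and $\ell(X)$ is its length. This is the perimeter of $X$ relative to $\Int P$. It satisfies $\ell(X^c)=\ell(X)$ and
\begin{equation}\label{Eqn:Submodular}
 \ell(X\cap Y)+\ell(X\cup Y)\le \ell(X)+\ell(Y),
\end{equation}
and it is lower semicontinuous in the metric $|X\oplus Y|$; see \cite[Proposition 3.38]{AFP}. All limits of regions refer to this metric.

Take points $p,q,p',q'\in P$ such that either $p=p'$, or $q-p$ and $q'-p'$ are nonnegative multiples of one unit vector. Put $p_t=(1-t)p+tp'$ and $q_t=(1-t)q+tq'$. We call the increasing family
\[
 T_t=\conv\{p,q,p_t,q_t\},\qquad 0\le t\le 1,
\]
a \emph{fan}, and the segment $p_tq_t$ its \emph{front}. The front either turns about the \emph{pivot} $p$ or stays parallel to itself.

\begin{definition}[Walk]
A \emph{step} from a region $E$ to a region $F$ is a family
\[
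 X_t=E\cup(F\cap T_t),\qquad 0\le t\le 1,
\]
where $(T_t)$ is a fan and $E\subseteq F\subseteq E\cup T_1$. Its size is one plus the sizes of $E$ and $F$. A \emph{walk} is a finite concatenation of steps and reversed steps. It is \emph{increasing} if no step is reversed. Its size is the sum of the sizes of its steps, and its \emph{cost} is the supremum of $\ell$ along it.
\end{definition}

Intersecting all regions of a step with a fixed region gives another step, and so does taking the union with a fixed region. Taking complements gives a reversed step, whose fan has the primed and unprimed points exchanged.

\subsection{Canonical Regions}

A segment in $P$ is \emph{canonical} if it joins two vertices of $P$, or joins a vertex of $P$ to its orthogonal projection on a wall. Let $G$ be the union of the $O(n^2)$ canonical segments, and let $\LL$ be the set of regions $X$ with $\beta X\subseteq G$. These are the unions of cells of the subdivision of $P$ by $G$. So $\LL$ is a finite Boolean algebra with $O(n^4)$ atoms, and each of its members has size $\poly(n)$.

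\section{Pushes and Uncrossing}\label{sec:pushes}

We first describe three ways to enlarge a region $X$ without lengthening its frontier. Let $\Omega=X^c$. Near a point of $\partial\Omega$, the interior of $\Omega$ is a disjoint union of open \emph{sectors}. A sector is a \emph{corner} if its angle differs from $\pi$ or its apex is a vertex of $P$. A corner is \emph{reflex} if its angle exceeds $\pi$.

The segments of $\partial\Omega$ between consecutive corners are the \emph{sides} of $\Omega$. A side either lies in a wall or has its relative interior in $\Int P$, and in the second case we call it \emph{free}. A \emph{wall corner} is a corner with one side of each kind.

\begin{definition}[Push]
A \emph{push} of $X$ is a step $X_t=X\cup T_t$ of one of the following kinds.
\begin{enumerate}
\item \emph{Cut.} The free sides $uv$ and $vz$ of $\Omega$ form a corner of angle less than $\pi$. The front is $uv_t$, where $v_t$ moves from $v$ toward $z$.
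\item \emph{Slide.} The free side $uv$ and the wall side $vz$ form an acute corner. The front is again $uv_t$, where $v_t$ moves from $v$ toward $z$.
\item \emph{Shift.} Both corners of the free side $uv$ are wall corners of angle at most $\pi/2$. The front is parallel to $uv$, and its ends move along the two wall sides.
\end{enumerate}
The push stops at the first positive time at which (i) a moving end reaches the end of its side, (ii) the relative interior of the front meets $\partial\Omega$, or (iii) the angle $uv_tz$ of a slide becomes right. We rescale this time to $1$. A region is \emph{saturated} if it has no push.
\end{definition}

For $t<1$, the length $\ell(X_t)$ does not increase. This follows from the triangle inequality for a cut, and from the angle conditions for the other two kinds. By lower semicontinuity, the cost of the push is $\ell(X)$.

\begin{lemma}\label{Lem:Saturate}
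A region $X$ of size $s$ can be enlarged to a saturated region by pushes that form a walk of size $\poly(s+n)$.
\end{lemma}

\begin{proof}
A push changes the corners of $\Omega$ only in the following ways.
\begin{enumerate}
\item[(a)] The corner at the pivot shrinks or disappears.
\item[(b)] The corner at which a moving end starts disappears. If this end stops inside its side, at most one new corner appears there. After a cut it has two free sides and angle less than $\pi$, and after a slide or shift it has angle at most $\pi/2$. If the moving end reaches the end of its side, the corner already there shrinks or disappears.
\item[(c)] A reflex corner met by the relative interior of the final front loses a sector of angle $\pi$, leaving at most two corners, neither of them reflex. A sector of angle $\pi$ met in this way disappears.
\end{enumerate}
Let $\Phi$ count the corners of $\Omega$, with reflex corners counted three times. Initially $\Phi\le\poly(s+n)$. By the list, $\Phi$ never increases, and it decreases in case (i).

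Suppose that (ii) holds and (i) does not. The final front lies in $\Int\Omega$ near its moving end, so $\partial\Omega$ meets the open front in a nonempty proper closed subset. At a boundary point of this subset, the sector containing the half-disc behind the front is reflex. So $\Phi$ decreases again.

It remains to count the slides that stop only because of (iii). We perform a slide only when no cut or shift is available. Such a slide turns an acute wall corner into a right one, and changes just one other corner, at $u$. If the corner at $u$ is now an acute wall corner, then a shift is available, and the next push is not a slide. Otherwise the number of acute wall corners has dropped. Hence at most $\Phi+1$ of these slides occur in a row, and there are $O(\Phi^2)$ pushes in all. Each region between two pushes is bounded by walls and at most $\Phi$ free sides, so it has size $\poly(s+n)$.
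\end{proof}

\begin{lemma}\label{Lem:Trap}
If $M$ is saturated and $X\subseteq M$, then every push of $X$ stays in $M$.
\end{lemma}

\begin{proof}
Let $t$ be the last time with $X_t\subseteq M$, and suppose that $t<1$. Let $\sigma$ be the front at time $t$. Its relative interior lies in $\Int P$. Since $M^c\subseteq X_t^c$, every sector of $M^c$ at a point of $\sigma$ lies in a sector of $X_t^c$. We say that it is \emph{ahead} if it lies in the sector into which the push continues.

At an interior point of $\sigma$, a sector that is ahead has free sides and angle at most $\pi$. As $M$ has no cut, its angle is exactly $\pi$. The interior points of $\sigma$ that have a sector ahead therefore form a set that is both open and closed. So either all of them have one, or none does.

For every $t'>t$, the region $M^c$ overlaps $T_{t'}\setminus T_t$. Letting $t'$ decrease to $t$, we find a sector ahead, at some point of $\sigma$, that overlaps all of these slivers. If this point is the pivot, then the sector is bounded by $\sigma$. Thus, whether the point is the pivot or an interior point, all interior points have a sector ahead, and so do the moving ends. In every case, $M^c$ has a corner at a moving end that is contained in the corner of $X_t^c$ there.

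If the push is a cut, this corner gives a cut of $M$. If the push is a slide, the corner is acute, and gives a cut or a slide of $M$. If the push is a shift, the corner gives a cut or a slide of $M$, unless it is a right wall corner bounded by $\sigma$. In that last case $\sigma$ is a side of $M^c$, and the same reasoning applies at its other end. Then $M$ has a shift. Each possibility contradicts saturation.
\end{proof}

\begin{lemma}\label{Lem:Descent}
Every region $X$ of size $s$ is joined to some $L\in\LL$ by a walk of cost at most $\ell(X)$ and size $\poly(s+n)$. If $A\subseteq X\subseteq M$, where $A^c$ and $M$ are saturated, then also $A\subseteq L\subseteq M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Saturate}, we can push $X$ to a saturated region $Y$, and then push $Y^c$ to a saturated region $L^c$. The inclusions follow from Lemma~\ref{Lem:Trap}. We must show that $L\in\LL$.

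During the second phase, the region $\Omega$ shrinks from $Y$ to $L$. We claim that it keeps the following property:
\begin{quote}
$(*)$ Every corner of $\Omega$ whose apex is not a vertex of $P$ has angle less than $\pi$, and angle at most $\pi/2$ if it is a wall corner.
\end{quote}
Since $Y$ is saturated, the sectors of $Y^c$ have angle at least $\pi$ at points of $\Int P$, and at least $\pi/2$ at interior points of walls. This gives $(*)$ for $Y$. Changes (a) and (b) in the proof of Lemma~\ref{Lem:Saturate} preserve $(*)$. Change (c) creates corners only at the apex of a reflex corner, which is a vertex of $P$ by $(*)$. This proves the claim.

At the end there is no cut or slide, so every corner of $L$ away from the vertices of $P$ is a right wall corner. There is no shift, so no free side has such corners at both ends. Every free side of $L$ is therefore canonical.
\end{proof}

We can now uncross. A \emph{relay} is a finite sequence of steps in which the first starts at $\emptyset$, the last ends at $P$, and each step starts at a subset of the region where the previous one ended. Deleting the reversed steps from a walk from $\emptyset$ to $P$ leaves a relay.

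The use of a shortest intermediate set in the next proof comes from \cite{CL}, and is a continuous form of the argument in \cite{BS}. What we add is that this set can always be taken in $\LL$. This is why the bound does not depend on the number of steps.

\begin{lemma}\label{Lem:Uncross}
Suppose that there is a relay in which every step has cost at most $w$ and size at most $s$. Then there is an increasing walk from $\emptyset$ to $P$ of cost at most $w$ and size $\poly(s+n)$.
\end{lemma}

\begin{proof}
We process the steps in order. We maintain an increasing walk $W$ of cost at most $w$, from $\emptyset$ to a saturated region $M$ that contains the end of the last step processed. At the start, $M=\emptyset$.

Let the next step go from $E\subseteq M$ to $F$. Push $E^c$ to a saturated region $A^c$. Taking complements and reversing time gives an increasing walk from $A$ to $E$. Appending the step gives an increasing walk $V$ from $A$ to $F$, of cost at most $w$ and size $\poly(s+n)$.

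By Lemma~\ref{Lem:Descent} and the finiteness of $\LL$, some $N\in\LL$ minimizes $\ell$ among all regions between $A$ and $M$. For every region $Y$ on $W$, the union $Y\cup N$ lies between $A$ and $M$. So \eqref{Eqn:Submodular} gives
\[
 \ell(Y\cap N)\le\ell(Y)+\ell(N)-\ell(Y\cup N)\le w .
\]
For every region $Y$ on $V$, the intersection $Y\cap N$ lies between $A$ and $M$, and in the same way $\ell(Y\cup N)\le w$.

The new walk first follows $W\cap N$ from $\emptyset$ to $N$. It then follows a new \emph{block}, which consists of $V\cup N$ and the pushes from $F\cup N$ to a saturated region. This block starts in $\LL$ and has size $\poly(s+n)$.

After the last step we have $M=P$. By then, every block has been intersected with the later choices of $N$, that is, with a single member of $\LL$. So it still has size $\poly(s+n)$, and both of its ends lie in $\LL$. A chain in $\LL$ has $O(n^4)$ members, so all but $O(n^4)$ blocks are constant. We delete the constant blocks.
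\end{proof}

\section{Sweeps and Increasing Walks}\label{sec:main}

Theorem~\ref{Thm:Main} rests on two conversions. Lemma~\ref{Lem:Easy} turns an increasing walk into a sweep, and Lemma~\ref{Lem:Hard} produces a small increasing walk of cost at most $\sw(P)$.

\subsection{The Easy Direction: From Walks to Sweeps}

Consider a nonconstant step from $E$ to $F$. Call a time \emph{critical} if it is $0$ or $1$, or if the front contains a vertex, other than the pivot, of the overlay of $\partial E$, $\partial F$ and $\partial P$.

\begin{lemma}\label{Lem:Easy}
Given an increasing walk from $\emptyset$ to $P$ of size $s$, let $c$ be the largest one-sided limit of $\ell$ at a critical time of one of its nonconstant steps. Then $P$ has a progressive linear sweep of cost at most $c$ and size $\poly(s+n)$. In particular, the cost of this sweep is at most that of the walk.
\end{lemma}

\begin{proof}
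Let $a<b$ be consecutive critical times of a step $(X_t)$ from $E$ to $F$. Then $X_b\setminus X_a$ consists of convex quadrilaterals, some of which may be triangles, and these are disjoint strictly between the two fronts. Each has one side on each front and two \emph{lateral} sides.

For $a<t<b$, the frontier of $X_t$ consists of some fixed segments, one segment across each quadrilateral, and parts of lateral sides. A lateral side contributes nothing if it lies in a wall. It contributes its part behind the front if it borders $F^c$, and its part ahead of the front if it borders $E$.

Now let the ends of each crossing segment run along the lateral sides at constant velocity instead. This gives another continuous increasing family of regions from $X_a$ to $X_b$, whose frontiers have the same description. The total length of the segments is a convex function of time. Its values at $a$ and $b$ are the one-sided limits of $\ell(X_t)$, so it never exceeds $c$. These segments form one move.

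The barrier at the end of this move contains $\beta X_b$, and so does the barrier at the start of the next one, but both may contain surplus segments. We insert two moves during which the region stays equal to $X_b$. The first shrinks the old surplus to points, and the second grows the new surplus from points. The length stays at most $c$.

We now have a continuous increasing family of regions $Z_t$ from $\emptyset$ to $P$, with barriers $B_t\supseteq\beta Z_t$. The old surplus lies in $X_b$, and the new surplus lies in every later region of the next move. Hence the point sets $Z_t\cup B_t$ increase with $t$. A point outside $Z_t\cup B_t$ is therefore contaminated, by the constant path.

Conversely, let $\gamma$ be a path that avoids the barriers, and fix a time $r$. A small neighborhood of $\gamma(r)$ in $P$, with connected interior, misses $B_t$ for all $t$ near $r$. It thus lies either inside or outside $Z_t$, and by continuity in area the answer is the same for all $t$ near $r$. Since $Z_0=\emptyset$, the path never enters $Z_t$. So $C_t=Z_t\cup B_t$, and we have a progressive sweep.
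\end{proof}

\subsection{The Hard Direction: From Sweeps to Walks}

We begin with walks that lose an arbitrarily small amount and have no bound on their size. The first lemma is an elementary version of the interpolation used in min-max theory since Almgren \cite{Almgren}.

\begin{lemma}\label{Lem:Interpolate}
Let $E\subseteq F$ be regions with $|F\setminus E|\le\delta^2$. One can pass from $E$ to $F$ by adding and removing finitely many triangles in $P$, one at a time and each of perimeter at most $4\delta$, so that $\ell$ never exceeds $\max\{\ell(E),\ell(F)\}+10\delta$.
\end{lemma}

\begin{proof}
By averaging over translations, we can choose a square grid of mesh $\delta$ whose lines contain no edge of $E$, $F$ or $P$ and meet $F\setminus E$ in total length at most $2\delta$. List the squares meeting $P$ as $Q_1,Q_2,\dots$, starting with those in which $\beta F$ is no longer than $\beta E$. Put
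\[
 Y_j=E\cup\bigl(F\cap(Q_1\cup\dots\cup Q_j)\bigr).
\]
Inside the first $j$ squares, $\beta Y_j$ agrees with $\beta F$, and inside the others it agrees with $\beta E$. On the grid lines it lies in $F\setminus E$, up to finitely many points. By the choice of order, $\ell(Y_j)\le\max\{\ell(E),\ell(F)\}+2\delta$.

The regions $Y_{j-1}$ and $Y_j$ agree outside $Q=Q_j$. So it suffices to pass from either of them, say $Y$, to $Y\cup(P\cap Q)$. Cut $Q\cap Y^c$ into trapezoids by the vertical lines through its vertices, and cut each trapezoid by a diagonal. Add the triangles slab by slab from left to right, and from bottom to top within each slab. Every intermediate region has the form $Y\cup(P\cap(K\cup K'))$, with $K$ and $K'$ convex subsets of $Q$. Its frontier therefore has length at most $\ell(Y)+8\delta$.
\end{proof}

\begin{lemma}\label{Lem:Approximate}
For every $\e>0$, there is an increasing walk from $\emptyset$ to $P$ of cost less than $\sw(P)+\e$.
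\end{lemma}

\begin{proof}
Take a sweep of cost $w<\sw(P)+\e$, and fix a small $\delta>0$. A compact subset of $P\setminus B_t$ misses all barriers at times near $t$. This has two consequences.

First, a path that avoids the barriers can be rerouted just before time $t$ to any point of the same component of $P\setminus B_t$. So the contaminated set is a union of such components, and $C_t$ has perimeter at most $w$ in $\Int P$ \cite[Proposition 3.62]{AFP}.

Second, choose the compact subset so that its complement in $P$ has area less than $\delta^2/3$. Its contaminated points stay contaminated throughout an interval of times around $t$. By compactness of $[0,1]$, there are times $0=t_0<\dots<t_k=1$ with $|C_{t_{i+1}}\setminus C_{t_i}|<\delta^2/3$. Note also that $C_0=B_0$ has area zero.

Choose regions $E_i$ with $|E_i\oplus C_{t_i}|<\delta^2/3$ and $\ell(E_i)\le w+\delta$, taking $E_0=\emptyset$ and $E_k=P$. Such regions exist by the usual argument. One approximates the indicator function in $L^1$ by a smooth function of nearly the same total variation \cite[Theorem 3.9]{AFP}, approximates that in $W^{1,1}(\Int P)$ by a piecewise linear function, and selects a superlevel set by the coarea formula.

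By \eqref{Eqn:Submodular}, in at least one of the pairs $(E_i\cap E_{i+1},E_{i+1})$ and $(E_i,E_i\cup E_{i+1})$, both regions have $\ell\le w+\delta$. Call this pair $(E,F)$. Then $E\subseteq E_i$, $F\supseteq E_{i+1}$ and $|F\setminus E|\le\delta^2$. Apply Lemma~\ref{Lem:Interpolate} to each such pair. Each addition of a triangle can be performed by a step of cost at most $w+15\delta$, and these steps, in order, form a relay. For small $\delta$, Lemma~\ref{Lem:Uncross} gives the required walk.
\end{proof}

The size of this walk may grow without bound as $\e$ tends to $0$. To take a limit, we move it into a fixed family of regions. Let $\NN(w)$ be the set of regions $X$ with $\ell(X)\le w$ whose frontier lies in the union of $G$ and at most eight further segments in $P$. Its members have size $\poly(n)$.

The set $\NN(w)$ is compact. Indeed, given a sequence in it, we may assume that the eight segments converge. The limit segments and $G$ cut $P$ into finitely many open cells. Every compact connected subset of a cell eventually lies inside or outside each region of the sequence. So a subsequence converges to a union of cells, which lies in $\NN(w)$ by lower semicontinuity.

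We will tighten the curves that make up a frontier, cutting and rejoining them as needed. Deformations of this kind are familiar from the work of Calabi and Cao \cite{CC} and of Nabutovsky and Rotman \cite{NR}. Here we arrange that all but four of the curves rest on $G$ at any time.

A \emph{strand} is a polygonal path $\gamma$ in $P$. It is \emph{complete} if it is closed or has both ends on $\partial P$. Let $\bar\gamma$ be the shortest path homotopic to $\gamma$ with fixed ends. The universal cover of $P$ is a CAT(0) space \cite[Theorem II.4.1]{BH}. Hence $\bar\gamma$ is unique and depends continuously on $\gamma$, and its length is a convex function of the ends as these move along two walls \cite[Propositions II.1.4 and II.2.2]{BH}. The path $\bar\gamma$ bends only at vertices of $P$, so it lies in $G$ except for at most two segments. We say that $\gamma$ is \emph{parked} if $\bar\gamma$ is constant or lies in $G$.

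For a finite family $\Gamma$ of strands, let $[\Gamma]$ be the set of points of $\Int P$ that it covers an odd number of times. Equations between such sets and frontiers ignore finitely many points.

\begin{lemma}\label{Lem:Park}
For every complete strand $\gamma$, there is a continuous family of strands $(\gamma_r)_{0\le r\le1}$ such that $\gamma_0=\gamma$, the strand $\gamma_1$ is parked, $[\gamma_r]=[\gamma]$, and $\bar\gamma_r$ is no longer than $\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ is already parked, we take the constant family. If it is closed and not parked, then $\bar\gamma$ passes through a vertex of $P$. Conjugate $\gamma$ by a growing initial part of $\bar\gamma$, until the base point reaches this vertex. Each conjugate is homotopic to the loop $\bar\gamma$ with a new base point, which gives the length bound. The last conjugate is parked, since its shortest path starts, bends and ends at vertices.

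Otherwise, the ends of $\gamma$ lie on walls $e$ and $e'$. Extending $\gamma$ along these walls moves its ends to any point of $e\times e'$, and the length of $\bar\gamma$ is a convex function of this point. Move linearly to an extreme point of the set of minimizers. There, unless $\bar\gamma_1$ is constant, each of its ends is a vertex of $P$ or meets its wall at a right angle. If $\bar\gamma_1$ contains a vertex of $P$, it therefore lies in $G$. If it contained no vertex, it would be a single segment perpendicular to both walls. It could then be translated in both directions, contrary to extremality.
\end{proof}

\begin{lemma}\label{Lem:Path}
For every $w>\sw(P)$, there is a continuous path from $\emptyset$ to $P$ in $\NN(w)$.
\end{lemma}

\begin{proof}
For a strand $\gamma$, let $R(\gamma)$ be the closure of the set of points around which the loop $\gamma\bar\gamma^{-1}$ winds an odd number of times. This loop is contractible in $P$, so $R(\gamma)$ is a region, with frontier $[\gamma]\oplus[\bar\gamma]$. It does not depend on the orientation of $\gamma$. It also varies continuously with $\gamma$, because winding numbers are stable away from the loop. If $[\Gamma]=\beta X$, then
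\begin{equation}\label{Eqn:Tight}
 X\oplus\bigoplus_{\gamma\in\Gamma}R(\gamma)
\end{equation}
has frontier $[\bar\Gamma]$, where $\bar\Gamma$ is the family of the paths $\bar\gamma$. So this region lies in $\NN(w)$ whenever $\bar\Gamma$ has total length at most $w$ and at most four strands of $\Gamma$ are not parked.

A \emph{system} for $X$ is a finite family $\Gamma$ of complete strands with $[\Gamma]=\beta X$ and total length at most $w$. The frontier $\beta X$ has even degree at every point of $\Int P$. So if $\ell(X)\le w$, then $X$ has a system of length $\ell(X)$. For each complete strand $\gamma$, fix a family as in Lemma~\ref{Lem:Park}, constant if $\gamma$ is parked, and write $\gamma^\circ$ for its last member. Define
\[
 \tau(X,\Gamma)=X\oplus\bigoplus_{\gamma\in\Gamma}R(\gamma^\circ)\in\NN(w).
\]
We claim that the path component of $\tau(X,\Gamma)$ in $\NN(w)$ depends only on $X$.

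Call two systems for $X$ \emph{adjacent} if, after strands common to both are set aside, they can be cut into the same family of at most four pieces, up to orientation. Adjacent systems give the same path component. To see this, start from either one, and run the parking families backward for the strands that were not set aside. Then make the cuts one at a time, by sliding a cut point from the start of a strand to its intended position. The region \eqref{Eqn:Tight} varies continuously and stays in $\NN(w)$, and both systems lead to the same final region.

We may also delete a strand that is a segment in a wall, or that runs along one segment and back. Such a strand is parked and has $R(\gamma)=\emptyset$.

These operations connect any two systems for $X$. Indeed, subdivide both so that they run along the edges of one plane graph. Cut the strands at each passage through a graph vertex on $\partial P$, one passage at a time, first moving the base point there if the strand is closed. Each of these changes is an adjacency with at most two pieces. Then delete the edges that lie in walls.

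Up to orientations and base points, which can be changed by adjacencies, a system is now given by a multiset of edges and a pairing of the edge ends at each graph vertex in $\Int P$. Any two pairings at a vertex are related by exchanges between two pairs. Each exchange is an adjacency: it affects at most two strands, and cutting them at the two passages leaves at most four pieces, from which the new strands are assembled.

If an edge occurs twice, pair its two copies at each end that lies in $\Int P$. If both ends lie on $\partial P$, concatenate the copies instead. Either way, they form a strand that can be deleted. In this manner both systems reduce to systems that use each edge of $\beta X$ exactly once, and these are related by exchanges. No operation has increased the total length, so the claim follows.

By Lemmas~\ref{Lem:Approximate} and~\ref{Lem:Interpolate}, for small $\delta$ there is a sequence of regions from $\emptyset$ to $P$, all with $\ell\le w-4\delta$, in which consecutive regions $X$ and $X'$ differ by a triangle $\Delta\subseteq P$ of perimeter at most $4\delta$. Let $\Gamma$ be a system for $X$ of length $\ell(X)$. Adding the closed strand $\partial\Delta$ gives a system $\Gamma'$ for $X'$. This strand is contractible, so it is parked and $R(\partial\Delta)=\Delta$. Hence $\tau(X',\Gamma')=\tau(X,\Gamma)$.

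The path component is therefore the same all along the sequence. With the empty system, the first and last values of $\tau$ are $\emptyset$ and $P$.
\end{proof}

We are now ready to remove the loss.

\begin{lemma}\label{Lem:Hard}
There is an increasing walk from $\emptyset$ to $P$ of cost at most $\sw(P)$ and size $\poly(n)$.
\end{lemma}

\begin{proof}
Put $w=\sw(P)$. The connected components of $\emptyset$ in the sets $\NN(w+1/k)$ are compact and nested, and they contain $P$ by Lemma~\ref{Lem:Path}. Their intersection is thus a connected set $K\subseteq\NN(w)$ that contains $\emptyset$ and $P$.

By Lemma~\ref{Lem:Descent}, there is a bound $s=\poly(n)$ such that every member of $K$ is joined to a member of $\LL$ by a walk of cost at most $w$ and size at most $s$. For $L\in\LL$, let $K_L$ be the set of members of $K$ that are joined to $L$ by such a walk. These finitely many sets cover $K$, and we have $\emptyset\in K_\emptyset$ and $P\in K_P$.

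Each $K_L$ is closed. Given a convergent sequence in $K_L$, pass to a subsequence along which the walks have the same pattern of steps and reversed steps, and corresponding regions have the same number of triangles. We may also assume that the vertices of these triangles, and the points that define the fans, converge. After degenerate triangles are discarded, the limits define a walk of size at most $s$. Each region on it is the limit of the corresponding regions, so its cost is at most $w$ by lower semicontinuity.

Since $K$ is connected, there is a sequence $\emptyset=L_0,L_1,\dots,L_m=P$ in $\LL$ such that $K_{L_i}$ meets $K_{L_{i+1}}$ for every $i$. Concatenating the corresponding walks gives a walk from $\emptyset$ to $P$ of cost at most $w$. It may have very many steps, but each of them has size at most $s$. We delete its reversed steps and apply Lemma~\ref{Lem:Uncross}.
\end{proof}

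Applying Lemma~\ref{Lem:Easy} to the walk of Lemma~\ref{Lem:Hard} proves our main result.

\begin{theorem}\label{Thm:Main}
Every polygon $P$ with $n$ vertices, possibly with holes, has a progressive linear sweep of cost exactly $\sw(P)$ and size $n^{O(1)}$.
\end{theorem}

\section{Consequences for Computation and the Min-Max Width}\label{sec:consequences}

As for graphs, monotonicity provides short certificates. Recall that $\exists\mathbb{R}$ is the class of problems that reduce in polynomial time to the existential theory of the reals. It is contained in PSPACE \cite{Canny}. A problem lies in $\exists\mathbb{R}$ if its positive instances have certificates, made of polynomially many real numbers, that a real RAM can verify in polynomial time \cite{EHM}.

\begin{theorem}
For a polygon $P$ with rational vertices, $\sw(P)$ is an algebraic number. Deciding whether $\sw(P)\le w$, given $P$ and a rational number $w$, lies in $\exists\mathbb{R}$.
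\end{theorem}

\begin{proof}
The certificate is an increasing walk from $\emptyset$ to $P$ of size $\poly(n)$, given by its triangles and fans. By overlaying polygons, the verifier checks that it is such a walk and finds the critical times. It then checks that all one-sided limits of $\ell$ at these times are at most $w$. Each limit is a sum of lengths of segments, and the square roots needed can be included in the certificate. A certificate exists when $\sw(P)\le w$ by Lemma~\ref{Lem:Hard}, and only then by Lemma~\ref{Lem:Easy}.

The same test applies to real $w$. For fixed $P$, it describes the interval $[\sw(P),\infty)$ by a first-order formula with rational coefficients. By quantifier elimination, the endpoint is algebraic.
\end{proof}

Define the \emph{min-max width} of $P$ as follows. For a family of measurable sets that runs from $\emptyset$ to $P$ and is continuous in area, take the supremum of their perimeters in $\Int P$. Then take the infimum over all such families.

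\begin{theorem}
The min-max width of $P$ equals $\sw(P)$, and it is attained by an increasing walk of size $n^{O(1)}$.
\end{theorem}

\begin{proof}
The walk of Lemma~\ref{Lem:Hard} is such a family, so the width is at most $\sw(P)$. Conversely, the proof of Lemma~\ref{Lem:Approximate} uses the sweep only to obtain a finite sequence of sets with bounded perimeter and small increments in area. Any continuous family provides such a sequence. Together with Lemma~\ref{Lem:Easy}, this gives the other inequality.
\end{proof}

\section{Discussion}

We have shown that a polygon can be swept optimally without recontamination, using polynomially many linearly moving segments. The exact statement is specific to polygons. For a curved region that is $(1+\e)$-bi-Lipschitz equivalent to a polygon for every $\e>0$, transporting our sweeps shows that progressive sweeps achieve the same infimum as arbitrary ones. We do not know whether finitely many curves always attain it there.

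We have made no attempt to optimize the exponent in Theorem~\ref{Thm:Main}, and it would be interesting to know whether a nearly linear number of moves suffices. There is also a gap between the NP-hardness of sweepwidth \cite{KMSV} and our upper bound. The regions at which the walks in Lemma~\ref{Lem:Hard} are joined come from a compactness argument. An explicit description of them might place the problem in NP, up to the comparison of sums of square roots.

\end{document}
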